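# All Games Have Sequential Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existence theorems for sequential equilibrium in infinite games either restrict utilities and information or rely on limits of finite games, which create spurious signals. This paper does neither. It considers finitely many players with perfect recall, arbitrary actions, signals and chance moves, an infinite horizon, and arbitrary bounded utilities. Every such game has a sequential equilibrium in finitely additive conditional probabilities. The equilibrium withstands every fixed strategy. It also withstands deviations that are computed from one run of the equilibrium strategies themselves, such as mimicking another type, imitating an opponent, or conditioning one's own randomization. With two runs, existence fails. On finite games the concept is that of Kreps and Wilson. The proof rests on a new approximate fixed point theorem for noncompact convex sets.

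**Keywords:** Infinite extensive form games; Sequential equilibrium; Finitely additive probabilities; Spurious signaling; Approximate fixed points

## 1. Introduction

A sequential equilibrium asks each player to act optimally after anything she might observe, given beliefs derived from small trembles. Kreps and Wilson (1982) proved that finite games with perfect recall have one. Most dynamic models in economics are not finite, and countably additive existence is lost as soon as actions, types or dates are infinite in number.

Khan, Pedersen and Stinchcombe (2026), henceforth KPS, show that finite additivity restores Nash equilibrium in every bounded normal form game. They name the extensive form as a principal unfinished task. Their equilibria are obtained as limits of equilibria of finite restrictions, and they are tested against each fixed pure strategy.

That test is too weak for dynamic games, where the important deviations are described in terms of the equilibrium itself. A player may send whatever signal another type would send. She may slightly undercut whatever price her rival would name. She may always take the better of two actions between which she is supposed to randomize. When the equilibrium is finitely additive, none of these need be a fixed strategy, and finite restrictions are not closed under them. Section 4.1 gives a two-type signaling game in which *every* finite restriction of the action set makes the wrong prediction.

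I admit such deviations directly. To *run* a strategy is to feed it signals, true or false, and watch the actions it returns. After any observable event, a deviator may continue the run of her own strategy on signals of her choosing and transform its recommendations as she likes. At any information set, she may instead start afresh from one run of a private copy of anybody's strategy, conditioned on an event of her choosing. Fixed strategies are the special case in which the run is ignored.

**Theorem 1.** *Every multi-stage game with bounded utilities has a sequential equilibrium that withstands all of these deviations. The equilibrium correspondence is compact valued and upper hemicontinuous.*

No topology, measurability, or continuity at infinity is assumed. The result is stronger than the existence theorem of KPS even when there is only one date. For example, it gives the game of Sion and Wolfe (1957) the single value $2/5$, where KPS find equilibria with different values.

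Nash's theorem for finite restrictions cannot deliver Theorem 1. The following result takes its place. Call a map *nearly affine* if it is a finite combination of affine maps whose coefficients depend on finitely many linear statistics. Conditioning a probability on an event is the leading example.

**Theorem 2.** *On any bounded convex subset of a normed space, a continuously weighted average of finitely many nearly affine self-maps has approximate fixed points in norm.*

The limit of one run is forced by the demand for existence in all games.

**Theorem 3.** *Existence fails if a deviator may use two runs. It also fails if she may start a fresh run after an arbitrary observable event, rather than at a single information set.*

Section 2 reviews earlier work. Section 3 defines the equilibrium concept and gives precise statements of Theorems 1 and 2. Section 4 works through three examples and proves Theorem 3. Section 5 discusses what remains open. The other proofs are in the appendices.

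## 2. Antecedent Literature

### 2.1. Finitely Additive Strategies

KPS survey the normal form literature, including the generalized integrals of Stinchcombe (2005) and the legitimate equilibria of Flesch, Vermeulen and Zseleva (2021). From KPS I take the use of probabilities defined on all subsets and the treatment of independence through limits of finitely supported products.

Milchtaich (2023) instead starts from the principle that an equilibrium strategy should concentrate on best replies. Pure deviations do not imply this for finitely additive strategies. The conditioning deviations below impose a version of it. Whitmeyer (2026) shows that no universally existing concept meeting a minimal equilibrium requirement can give the whole set of strictly dominated actions probability zero, and I do not ask for that property.

### 2.2. Sequential Equilibrium in Infinite Games

Countably additive existence fails in several basic classes:

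- continuous games with observed actions (Harris, Reny and Robson, 1995);
- continuous signaling games (Manelli, 1996);
- Bayesian games with finitely many actions, even approximately (Hellman, 2014);
- infinite games of perfect information, even approximately (Flesch et al., 2014).

Myerson and Reny (2011) obtained general existence from finite approximations and explored the difficulties of doing so. One of these, spurious signaling, is illustrated in Section 4.1. Their published theory (Myerson and Reny, 2020) takes another route. It has a finite horizon and proves existence for regular projective games. I borrow from it the use of nets of perturbations, including perturbations of nature. Greinecker, Meier and Podczeck (2026) obtain countably additive sequential equilibria with an infinite horizon. They need compact action sets, continuous utilities, and signals with densities that are continuous in actions.

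These last two theories test all measurable deviations and therefore have to restrict the game. I leave the game unrestricted and ask which deviations can still be withstood. Their theorems and mine do not contain each other.

### 2.3. Deviations as Maps

Deviations that transform a recommendation are familiar from correlated equilibrium. Hart and Schmeidler (1989) and Gordon, Greenwald and Marks (2008) handle them through fixed points of linear maps. Zhang, Farina and Sandholm (2024) show that, in a finite tree, the linear deviations are those that query one's own strategy along a single path. That is the source of the idea of one run. Here play must be independent rather than correlated, the trees are infinite, other players' strategies may be run, and conditioning is not linear.

Continuous self-maps of bounded convex sets have approximate fixed points when accuracy is measured by finitely many linear functionals (Barroso, Kalenda and Lin, 2012). This is not enough for games, because the functional that evaluates a player's strategy moves with her opponents' strategies. In norm, even Lipschitz maps can fail to have approximate fixed points (Lin and Sternfeld, 1985). Theorem 2 adapts the passage from weak to norm approximation that Day (1957) used for affine maps. The improvement map of Nash (1951) and the perturbed games of Selten (1975) complete the argument.

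## 3. Sequential Equilibria and their Properties

### 3.1. Multi-Stage Games with Bounded Utilities

A *total probability* on a set is a finitely additive probability defined on all of its subsets. It integrates every bounded function, and setwise convergence implies convergence of those integrals.

**Definition 3.1.** A *multi-stage game with bounded utilities* consists of:

1. a finite set $I$ of $n$ players and dates $t=1,2,\dots$;
2. a set $\Theta$ of states with a total probability $\pi$;
3. nonempty sets $Y_{it}$ of signals and $B_{it}$ of actions, where the signal of $i$ at date $t$ is a given function of the state and all earlier actions;
4. for each player, a bounded utility function of the state and the entire sequence of actions.

Players remember their own signals and actions. Utilities are normalized to lie in $[0,1]$ in the general proofs. Singleton sets accommodate finite horizons and inactive players. Later chance moves are coordinates of the state, and a countably additive prior may be extended to all subsets in any way.

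A *run* of player $i$ is a sequence $(y_1,b_1,y_2,b_2,\dots)$ of her signals and actions. An *information set* is an initial segment $h=(y_1,b_1,\dots,y_t)$. The empty segment $\varnothing$ also counts as an information set, at date $0$.

A *plan* is a sequence of maps $Y_{i1}\times\dots\times Y_{it}\to B_{it}$. Let $S_i$ be the set of plans and $S=\prod_i S_i$. Let $S_i(h)$ be the set of plans that take the actions in $h$ when given its signals, and let $S_i(h,b)$ be those that then take $b$.

A *script* for $i$ is a sequence of maps $B_{i1}\times\dots\times B_{i,t-1}\to Y_{it}$. A plan $s_i$ and a script $e$ generate a run $r(s_i,e)$. Each pair $(\theta,s_{-i})$ presents player $i$ with a script, but other scripts are allowed too.

Write $u_i(\theta,s)$ for the utility of the play generated by $(\theta,s)$. An *observable event* for $i$ is any set $Z$ of her information sets. Let $R(Z)\subset\Theta\times S$ be the set on which her run passes through a member of $Z$, and write $R(h)=R(\{h\})$.

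### 3.2. Deviations that Use One Run

**Definition 3.2.** A *rule* for player $i$ is a map $\varphi:E\to S_i$, with $\emptyset\ne E\subset S$, that has the following property. For every script $e$ of $i$ there are a player $j$, a script $e'$ of $j$, and a partial map $g$ from runs of $j$ to runs of $i$ such that, for all $s\in S$,

$$
s\in E\iff g\text{ is defined at }r(s_j,e'),\qquad\text{and then}\quad r(\varphi(s),e)=g\bigl(r(s_j,e')\bigr).
$$

A *restart at $h$* is a rule with values in $S_i(h)$.

A *revision at $Z$* is a rule with $E=S$ and always $j=i$, written as a map $S_i\to S_i$, that changes nothing before $Z$ occurs. That is, $r(\varphi(s_i),e)$ agrees with $r(s_i,e)$ up to and including the first information set in $Z$, and agrees with it forever if there is none.

The following are the main examples.

- *Fixed plans.* For $f\in S_i$, let $\psi_f^Z(s_i)$ follow $s_i$ until $Z$ occurs and follow $f$ from then on. This *switch* is a revision at $Z$. A constant map into $S_i(h)$ is a restart at $h$.
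- *Mimicry.* Once $Z$ occurs, feed your plan false signals and transform the actions it returns. This is a revision.
- *Imitation.* At $h$, run a copy of an opponent's plan and respond to what it does. This is a restart.
- *Conditioning.* Fix $f\in S_i(h)$ and a nonempty set $D$ of actions at $h$. Let $E=\{s: s_i\in S_i(h,b)\text{ for some }b\in D\}$ and $\varphi(s)=\psi^{\{h\}}_{s_i}(f)$. This restart plays one's own strategy from $h$, conditioned on taking an action in $D$.

### 3.3. Assessments

Let $\Omega=\Theta\times S\times S$, with typical point $(\theta,s,s')$. The profile $s$ is played. The profile $s'$ is an independent copy that a deviator may consult. Subsets of $\Theta\times S$ are identified with cylinders in $\Omega$.

A *perturbed profile* is a probability

$$
Q=\pi'\otimes p\otimes p,\qquad p=\bigotimes_{i}p_i,\qquad \pi'=(1-\zeta)\pi+\zeta\rho,
$$

where $\zeta\in[0,1]$, and $\rho$ and the $p_i$ are finitely supported. Finite support makes this product unambiguous on all subsets of $\Omega$.

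An *assessment* is an array of numbers $\mu(H\mid G)\in[0,1]$, indexed by $H,G\subset\Omega$ with $G\neq\emptyset$. Assessments carry the product topology.

**Definition 3.3.** An assessment is *consistent* if there is a net of perturbed profiles $Q^\alpha$ with $\zeta^\alpha\to0$ such that, for each nonempty $G$, eventually $Q^\alpha(G)>0$, and $Q^\alpha(H\mid G)\to\mu(H\mid G)$ for all $H$.

A consistent assessment is a finitely additive version of the conditional probability systems of Myerson (1986). Write $\mu$ also for $\mu(\cdot\mid\Omega)$. Its marginal on $\Theta$ is exactly $\pi$. The approximating strategies are strategies of the original game, so no information is created or coarsened.

**Definition 3.4.** A consistent assessment is a *sequential equilibrium* if two conditions hold for every player $i$.

(S1) For every observable event $Z$ with $R(Z)\ne\emptyset$ and every revision $\varphi$ at $Z$,

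$$
\int\bigl[u_i(\theta,\varphi(s_i),s_{-i})-u_i(\theta,s)\bigr]\,d\mu\bigl(\cdot\mid R(Z)\bigr)\le0 .
$$

(S2) For every information set $h$ with $R(h)\neq\emptyset$ and every restart $\varphi:E\to S_i(h)$,

$$
\int\bigl[u_i(\theta,\varphi(s'),s_{-i})-u_i(\theta,s)\bigr]\,d\mu\bigl(\cdot\mid R(h)\cap\{s'\in E\}\bigr)\le0 .
$$

Switches give optimality against every fixed plan after every possible observable event, on or off the path. Conditioning on $D$ and on its complement gives indifference: every set of actions with positive probability at $h$ earns the equilibrium continuation utility.

### 3.4. Equilibrium Existence

**Theorem 1.** *Every multi-stage game with bounded utilities has a sequential equilibrium. The set of sequential equilibria is compact, and it is upper hemicontinuous in the utility functions under the sup norm.*

Theorem 1 is the limit form of a statement about ordinary, finitely supported strategies.

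**Proposition 3.1.** *Fix $\varepsilon\in(0,1)$, finitely many points of $\Omega$, and finitely many instances of (S1) and (S2). There is a perturbed profile $Q$ with $\zeta\le\varepsilon$ that gives each of these points positive probability and satisfies each of these inequalities within $\varepsilon$. In particular, their conditioning events have positive probability under $Q$.*

The proof uses the following class of maps.

**Definition 3.5.** Let $C$ be a nonempty bounded convex subset of a normed space $X$. A map $T$ on $C$ is *nearly affine* if

$$
Tx=\sum_{k=1}^m c_k(\ell x)\,L_kx ,
$$

where the $L_k$ are continuous affine maps on $X$, the map $\ell:X\to\mathbb R^q$ is bounded and linear, and the $c_k$ are continuous real functions on the closure of $\ell(C)$.

**Theorem 2.** *Let $T_1,\dots,T_K:C\to C$ be nearly affine and let $w_1,\dots,w_K:C\to[0,1]$ be norm continuous. Then*

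$$
\inf_{x\in C}\Bigl\|\sum_{d=1}^K w_d(x)\,(T_dx-x)\Bigr\|=0 .
$$

The weights may depend on $x$ in any continuous way, and this lets them depend on utilities. To prove Proposition 3.1, I identify a mixed strategy with the distributions of its runs against all scripts. Revisions then become linear maps and restarts become nearly affine maps. Weighting each deviation by its gain, as Nash did, makes all gains small at an approximate fixed point. Trembles are fixed beforehand, so the gains can be made small relative to the probabilities of the conditioning events.

### 3.5. Finite Games and One-Shot Games

An assessment induces beliefs $\mu(\cdot\mid R(h))$. It also induces a behavior strategy for each player, which takes $b$ at $h$ with probability $\mu(s_i\in S_i(h,b)\mid s_i\in S_i(h))$.

**Proposition 3.2.** *In a finite game whose prior has full support, the strategies and beliefs induced by sequential equilibria are exactly the sequential equilibria of Kreps and Wilson.*

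With one date and no signals, every map defined on a nonempty subset of one player's actions is a rule. In this case the set of players can be arbitrary.

**Corollary 1.1.** *Let $(A_i,u_i)_{i\in I}$ be a normal form game with bounded utilities and any set of players, and let $A=\prod_iA_i$. There is a total probability $\mu$ on $A\times A$, a limit of probabilities $p\otimes p$ with $p$ a finitely supported product, such that*

$$
\int_{\{a_j'\in E\}}\bigl[u_i(\varphi(a_j'),a_{-i})-u_i(a)\bigr]\,d\mu(a,a')\le0
$$

*for all players $i,j$, all $E\subset A_j$ and all $\varphi:E\to A_i$.*

Taking $\varphi$ constant shows that the first marginal of $\mu$ is an equilibrium in the sense of KPS. Taking $j=i$ and the identity map, on $E$ and on its complement, gives

$$
\int_{\{a_i\in E\}}u_i\,d\mu=\mu(a_i\in E)\int u_i\,d\mu\qquad\text{for every }E\subset A_i .
$$

## 4. Two-Person Games on the Line

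### 4.1. Spurious Signaling

This example is a variant of the phenomenon identified by Myerson and Reny. A sender learns her type $\theta\in\{0,1\}$, where $\pi(1)=1/3$, and chooses an integer $a\in\mathbb Z$. A receiver sees $a+\theta$ and guesses the type. The receiver earns $1$ for a correct guess. Both sender types earn $1$ if the guess is $1$. All other utilities are $0$.

Let $r_\theta$ be the probability that the guess is $1$ given type $\theta$. Either type can produce every signal, so communication should be impossible.

Now restrict the sender to any finite set $F$. Only type $1$ can produce the signal $\max F+1$, and the receiver must guess $1$ on seeing it. Hence $r_1=1$ in every sequential equilibrium of every such restriction, and in every limit of these equilibria.

**Lemma 4.1.** *Every sequential equilibrium in the sense of Definition 3.4 has $r_0=r_1=0$.*

*Proof.* Type $0$ can run her plan as if she were type $1$ and add one to its action. This revision reproduces the signal of type $1$, so $r_0\ge r_1$. Similarly $r_1\ge r_0$. With $r$ the common value, the receiver earns $\frac23(1-r)+\frac13r$. Always guessing $0$ earns $\frac23$, so $r=0$. ∎

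### 4.2. The Sion and Wolfe Game

The players choose $x,y\in[0,1]$ simultaneously. Utilities are $u_2=-u_1$ and

$$
u_1(x,y)=\begin{cases}-1&\text{if }x<y<x+\frac12,\\ 0&\text{if }y=x\text{ or }y=x+\frac12,\\ 1&\text{otherwise.}\end{cases}
$$

KPS exhibit equilibria with values $1/3$ and $2/5$. Which one arises depends on which player's finite action set comes closer to $\frac12$ from below. Imitation removes this dependence. The weights in the next proof are those of their symmetric case.

**Lemma 4.2.** *Every sequential equilibrium gives player 1 the utility $2/5$.*

*Proof.* Take a perturbed profile in which both players give $(0,\frac12)$ positive probability. On $[0,\frac12)^2$ we have $u_1(x,y)=\operatorname{sgn}(x-y)$. This has mean zero when $x$ and $y$ are independent draws from one distribution.

Let player 1 play $0$ with probability $\frac15$ and $1$ with probability $\frac35$. With probability $\frac15$, let her play a copy of player 2's action conditioned on $[0,\frac12)$. Her expected utility is:

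- at least $-\frac15+\frac35+0$, given $y\in[0,\frac12)$;
- at least $0+\frac35-\frac15$, given $y\in[\frac12,1)$;
- equal to $\frac15+0+\frac15$, given $y=1$.

Let player 2 play $\frac12$ with probability $\frac15$ and $1$ with probability $\frac35$. With probability $\frac15$, let him play a copy of player 1's action conditioned on $(0,\frac12)$. The expectation of $u_1$ is:

- equal to $0+\frac35-\frac15$, given $x=0$;
- equal to $-\frac15+\frac35+0$, given $x\in(0,\frac12)$;
- at most $\frac15+0+\frac15$, given $x\geq\frac12$.

Each of these deviations is a lottery over three restarts at $\varnothing$. Passing to the limit in (S2) shows that the equilibrium value is at least and at most $2/5$. ∎

### 4.3. Wald's Game and the Limits of Existence

Both counterexamples are versions of the larger number game of Wald (1945).

**Theorem 3.** *(a) Let two players choose $a_1,a_2\in\mathbb N$, with $u_i=\mathbf 1\{a_i>a_j\}$ for $j\ne i$. Under every consistent assessment, some player gains by playing $1+\max(a_1',a_2')$.*

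*(b) Let each player $i$ choose $a_i\in\mathbb N$ at date 1 and $b_i\in\mathbb N$ at date 2, with no signals and with $u_i=\mathbf 1\{a_i>b_j\}+\mathbf 1\{b_i>b_j\}$ for $j\neq i$. In every sequential equilibrium, some player gains by playing $\max(a_i,\,b_j'+1)$ at date 2.*

The deviation in (a) uses one run of each player's strategy. The deviation in (b) starts a single fresh run, but it does so after the event "date 2 has arrived." The player's memory of $a_i$ then acts as a second run. This is why (S2) is imposed at single information sets, while (S1) is imposed at all events.

*Proof.* (a) Fix a perturbed profile. Let $m=(p_1+p_2)/2$, let $G_i(k)=p_i(\{a<k\})$, and let $G=(G_1+G_2)/2$. The probabilities that the two deviations fail to win sum to

$$
2\sum_k m(k)G_1(k)G_2(k)\le2\sum_km(k)G(k)^2\le\tfrac23 .
$$

The last inequality holds because the first of three independent draws from $m$ is the strict maximum with probability at most $\frac13$. So the deviation utilities sum to at least $\frac43$, while $u_1+u_2\le1$. These bounds pass to the limit.

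(b) Let $\alpha_i=\mu(a_i>b_j)$ and $\beta_i=\mu(b_i>b_j)$. The restart at $\varnothing$ that plays $b_j'+1$ at both dates gives $\alpha_i+\beta_i\ge2\mu(b_j'\ge b_j)\ge1$. The revision at $\varnothing$ that plays $b_i$ at both dates gives $\alpha_i\ge\beta_i$. Hence $\alpha_i\ge\frac12$.

The new deviation fails to beat $b_j$ only if $a_i\le b_j$ and $b_j'<b_j$. Under a perturbed profile $Q$, put $F(k)=Q(a_i\le k)$ and $G(k)=Q(b_j'<k)$. By independence and Cauchy–Schwarz, the probability of failure is

$$
\mathbb E\bigl[F(b_j)G(b_j)\bigr]\le\sqrt{\mathbb E[F(b_j)]\;\mathbb E[G(b_j)^2]}\le\sqrt{Q(a_i\le b_j)/3}.
$$

In the limit this is at most $1/\sqrt6<\frac12$. If neither player gained, we would have $\beta_1,\beta_2>\frac12$. But these are probabilities of disjoint events. ∎

## 5. Summary and Future Directions

Sequential equilibrium exists in every bounded multi-stage game with finitely many players once probabilities are finitely additive. The equilibrium can be required to withstand mimicry, imitation and conditioning. Equilibria of finite restrictions do not have these properties, so it is necessary to approximate the deviations rather than the game.

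Universal existence has a cost. A player need not be able to exploit a pattern that only repeated runs would reveal. In particular, I do not claim that every sequential equilibrium is a limit of ordinary $\varepsilon$-equilibria in games where those exist. Theorem 3 shows that such patterns cannot be excluded in all games, though they can be in particular classes.

Three questions seem natural. Which zero-sum games, besides that of Sion and Wolfe, have a single equilibrium value? What can be required if several runs are allowed, but only of the deviator's own strategy? Does Theorem 1 extend to infinitely many players, as Corollary 1.1 does in the normal form?

## Appendix A. Approximate Fixed Points

Three standard facts are used. Bounded weak\* closed subsets of a dual space are weak\* compact (Banach–Alaoglu). A continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point (Schauder–Tychonoff). The weak and norm closures of a convex set coincide (Mazur).

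**Proof of Theorem 2.** Concatenate the statistics of the maps $T_d$ into one bounded linear map $\ell:X\to\mathbb R^q$, and write $T_dx=\sum_kc_{dk}(\ell x)L_{dk}x$. Let $\Xi$ be the closure of $\ell(C)$ and let $\Lambda=[0,1/K]^K$. Both sets are compact. For $(\lambda,\xi)\in\Lambda\times\Xi$, define the affine map

$$
A_{\lambda,\xi}\,x=\sum_d\lambda_d\Bigl(\sum_kc_{dk}(\xi)L_{dk}x-x\Bigr).
$$

It is uniformly continuous in $(\lambda,\xi)$, uniformly over $x\in C$. For $x\in C$,

$$
A_{\lambda,\ell x}\,x=\sum_d\lambda_d(T_dx-x),\qquad\text{so}\qquad x+A_{\lambda,\ell x}\,x\in C. \tag{1}
$$

*Step 1: a continuous choice of near-solutions.* Put

$$
\Phi(\lambda,\xi,x)=\|A_{\lambda,\xi}x\|+|\ell x-\xi|,\qquad m(\lambda,\xi)=\inf_{x\in C}\Phi(\lambda,\xi,x).
$$

The function $\Phi$ is convex in $x$, and $m$ is continuous. Fix $\delta>0$. As $x$ ranges over $C$, the open sets $\{(\lambda,\xi):\Phi(\lambda,\xi,x)<m(\lambda,\xi)+\delta\}$ cover $\Lambda\times\Xi$. Choose a finite subcover, and average the corresponding points with a subordinate partition of unity. By convexity, this gives a norm continuous map $\sigma:\Lambda\times\Xi\to C$ with

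$$
\Phi(\lambda,\xi,\sigma(\lambda,\xi))<m(\lambda,\xi)+\delta . \tag{2}
$$

*Step 2: a fixed point in the bidual.* Let $\overline C$ be the weak\* closure of $C$ in $X^{**}$. It is compact and convex. The maps $\ell$ and $L_{dk}$ have weak\* continuous extensions to $X^{**}$, for which I keep the same names, and $\ell(\overline C)\subset\Xi$. With $w=(w_1,\dots,w_K)$, define on $\Lambda\times\overline C$

$$
\Psi(\lambda,z)=\Bigl(\tfrac1K\,w\bigl(\sigma(\lambda,\ell z)\bigr),\ z+A_{\lambda,\ell z}\,z\Bigr).
$$

This map is continuous when $X^{**}$ has the weak\* topology. By (1) it maps $\Lambda\times C$ into itself, and so by density it maps $\Lambda\times\overline C$ into itself. Let $(\lambda,z)$ be a fixed point and put $\xi=\ell z$. Then

$$
\lambda=\tfrac1Kw(\sigma(\lambda,\xi)),\qquad A_{\lambda,\xi}\,z=0 .
$$

*Step 3: return to $C$.* Take a net $x_\beta$ in $C$ converging weak\* to $z$. Then $(A_{\lambda,\xi}x_\beta,\ \ell x_\beta-\xi)$ converges weakly to zero in $X\times\mathbb R^q$. With $(\lambda,\xi)$ held fixed, the set $\{(A_{\lambda,\xi}x,\ \ell x-\xi):x\in C\}$ is convex. Zero therefore lies in its norm closure, which means that $m(\lambda,\xi)=0$.

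Let $x=\sigma(\lambda,\xi)$. Then $\lambda=w(x)/K$, and (2) gives $\|A_{\lambda,\xi}x\|<\delta$ and $|\ell x-\xi|<\delta$. By uniform continuity, $\|A_{\lambda,\ell x}x\|$ is bounded by a quantity that tends to zero with $\delta$. By (1), this norm equals $\frac1K\|\sum_dw_d(x)(T_dx-x)\|$. ∎

**Lemma A.1.** *Let $C=\prod_{i\in I}C_i$ be a finite product of nonempty bounded convex subsets of normed spaces. Let $U_i:C\to[0,1]$ be continuous. Suppose that each $U_i(\cdot,x_{-i})$ is the restriction of a linear functional of norm at most one on the span of $C_i$. Let finitely many nearly affine maps $T_d:C\to C_{i(d)}$ be given. For every $\delta>0$ there is $x\in C$ such that, for every $d$ and with $i=i(d)$,*

$$
g_d(x):=U_i(T_dx,x_{-i})-U_i(x)\le\delta .
$$

*Proof.* Give the product the maximum norm. Apply Theorem 2 to the self-maps $x\mapsto(T_dx,x_{-i(d)})$ with weights $g_d^+=\max(g_d,0)$. This yields $x$ such that, for every $i$, the vector

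$$
v_i=\sum_{d:\,i(d)=i}g_d^+(x)(T_dx-x_i)
$$

has norm at most $\delta^2$. Applying the functional $U_i(\cdot,x_{-i})$ to $v_i$ gives $\sum_{d:\,i(d)=i}g_d^+(x)^2\le\delta^2$. ∎

## Appendix B. Proofs Omitted from the Text

### B.1. Strategies as Vectors

Let $X_i$ be the space of bounded families $y=(y^e)$, indexed by the scripts of $i$, of summable real functions on the runs of $i$. Give it the norm $\|y\|=\sup_e\|y^e\|_1$, and let $X=\prod_iX_i$ with the maximum norm.

A plan is represented by $[s_i]=(\delta_{r(s_i,e)})_e$. A finitely supported $p_i$ is represented by $x_i=\sum p_i(s_i)[s_i]$. Let $\Delta_i$ be the convex set of these vectors. Below, $p=\bigotimes_jp_j$ is any product that represents $x\in\prod_j\Delta_j$. None of the quantities in the following four facts depends on that choice.

**(F1) Utilities.** Given $(\theta,s_{-j})$, the play is determined by the run of $j$ against a single script. Hence, under any prior $\pi'$, the expected utility $U_i(x)$ is linear with norm at most one in each $x_j$ when the other coordinates are held fixed. In particular it is continuous.

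**(F2) Reach probabilities.** The numbers $x_i(h)=p_i(S_i(h))$ and $x_i(h,b)=p_i(S_i(h,b))$ extend to bounded linear functionals on $X_i$. Each is the mass of a set of runs in one coordinate, namely that of a script that supplies the signals of $h$ regardless of the actions taken.

**(F3) Rules.** For a rule $\varphi:E\to S_i$, put $M_\varphi x=\sum_{s\in E}p(s)[\varphi(s)]$. By Definition 3.2, its coordinate $e$ is the image of $x_j^{e'}$ under the partial map $g$. So $M_\varphi$ extends to a linear map $X\to X_i$ of norm at most one. The number $x(E)=p(E)$ is the total mass of any one coordinate of $M_\varphi x$, so it too extends to a bounded linear functional.

**(F4) Switches.** Let $J_h$ be the operator on $X_i$ that deletes, in every coordinate, the runs that do not pass through $h$. If $q$ is a finitely supported probability on $S_i(h)$ and $z=\sum_fq(f)[f]$, then

$$
\sum_fq(f)\,M_{\psi_f^{\{h\}}}\,x=x_i+J_h\bigl(x_i(h)\,z-x_i\bigr). \tag{3}
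$$

By linearity it suffices to check (3) for one plan $s_i$, one plan $f\in S_i(h)$, and one script $e$. If $r(s_i,e)$ passes through $h$, so does $r(f,e)$, and both sides equal $\delta_{r(f,e)}$. Otherwise either $s_i\notin S_i(h)$ or no run against $e$ passes through $h$. In both cases the two sides equal $\delta_{r(s_i,e)}$.

One more observation is needed.

**(F5)** Let $\varphi$ be a revision at $Z$, and suppose that no proper initial segment of $h$ lies in $Z$. Then $\varphi(s_i)\in S_i(h)$ if and only if $s_i\in S_i(h)$. If also $h\notin Z$, the same equivalence holds for $S_i(h,b)$.

To see this, run both plans against a script that supplies the signals of $h$. The two runs agree up to and including the first visit to $Z$. If either run passes through $h$, that visit cannot precede $h$, and if $h\notin Z$ it can only come later.

### B.2. Proof of Proposition 3.1

Index the given inequalities by $d$. Each has a player $i(d)$, a rule $\varphi_d$, and an event $Z_d$, with $Z_d=\{h\}$ for a restart at $h$. We may assume there is at least one.

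*Step 1: trembles.* For each $d$, choose a point of $R(Z_d)$, called a witness, and let $t_d$ be the date at which its play first reaches $Z_d$. Let $\mathcal H_j$ be the finite set of pairs $(h,b)$, consisting of an information set of $j$ and her action there, that occur along these plays at dates $1,\dots,t_d-1$.

Choose finite sets $F_0\subset\Theta$ and $F_j\subset S_j$ that contain the coordinates of the witnesses, of the given points of $\Omega$, and of one profile from the domain of each restart. Let $N$ be the largest of their cardinalities, and put

$$
\kappa=\varepsilon/6,\qquad \eta=\kappa/N,\qquad c=\eta^{\,1+n\max_dt_d},\qquad\gamma=\kappa c/n .
$$

Let $\pi'=(1-\kappa)\pi+\kappa\rho$, where $\rho$ is uniform on $F_0$. Define

$$
C_j=\{x_j\in\Delta_j:\ x_j(h,b)\ge\eta\,x_j(h)\ \text{ for all }(h,b)\in\mathcal H_j\},\qquad C=\prod_jC_j .
$$

The set $C_j$ is bounded and convex. It contains the vector $\bar x_j$ of the uniform distribution on $F_j$, because $F_j$ meets $S_j(h,b)$ for every $(h,b)\in\mathcal H_j$.

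For $x\in C$, let $P=\pi'\otimes p$. The state of the $d$th witness has probability at least $\eta$. Each player's plan follows that witness before date $t_d$ with probability at least $\eta^{t_d}$. When all of this happens, $Z_d$ is reached. Hence

$$
P(R(Z_d))\ge c\qquad\text{for all }d\text{ and all }x\in C. \tag{4}
$$

*Step 2: the deviation maps.* Put $\hat x=(1-\gamma)x+\gamma\bar x$, and let $\hat p=\bigotimes_j\hat p_j$ be the corresponding product, where $\hat p_j$ mixes $p_j$ with the uniform distribution on $F_j$. Fix $d$, and write $i$, $\varphi$ and $Z$ for its data.

For a revision, let $V_dx=M_\varphi x$. For a restart at $h$ with domain $E$, let

$$
V_dx=x_i+J_h\Bigl(\frac{x_i(h)}{\hat x(E)}\,M_\varphi\hat x-x_i\Bigr).
$$

On $C$ we have $\hat x(E)\ge(\gamma/N)^n$. So $V_d$ is nearly affine in both cases, by (F2) and (F3). For a restart, (3) shows that $V_dx$ is the mixture of the switches $\psi_f^{\{h\}}$ applied to $x_i$, where $f$ has the law $q$ of $\varphi(s')$ under $\hat p(\cdot\mid E)$. Now let

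$$
T_dx=(1-\kappa)V_dx+\frac{\kappa}{|F_i|}\sum_{f\in F_i}M_{\psi_f^Z}\,x .
$$

This map is nearly affine. For each $x$, the vector $y=T_dx$ is a mixture of images of $x_i$ under revisions at $Z$, so $y\in\Delta_i$.

I claim that $y\in C_i$. Take $(k,b)\in\mathcal H_i$. If no initial segment of $k$, including $k$ itself, lies in $Z$, then (F5) gives $y(k,b)=x_i(k,b)$ and $y(k)=x_i(k)$. The constraint is then inherited from $x_i$.

Otherwise let $k'$ be the first initial segment of $k$ that lies in $Z$. By (F5), $y(k)\le y(k')=x_i(k')$. Choose $f\in F_i\cap S_i(k,b)$. The switch $\psi_f^Z$ maps $S_i(k')$ into $S_i(k,b)$, so

$$
y(k,b)\ge\frac{\kappa}{|F_i|}\,x_i(k')\ge\eta\,y(k).
$$

This proves the claim.

*Step 3: the estimate.* By (F1) and Lemma A.1, applied with the prior $\pi'$, there is $x\in C$ with $g_d(x)\le\kappa c$ for every $d$. Fix this $x$ and a product $p$ that represents it. Put

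$$
\hat P=\pi'\otimes\hat p,\qquad Q=\pi'\otimes\hat p\otimes\hat p .
$$

The perturbed profile $Q$ has $\zeta=\kappa\leq\varepsilon$. It gives positive probability to the given points and to every conditioning event.

Fix $d$ and write $R=R(Z_d)$. Define $D$ on $\Theta\times S$ by

$$
D(\theta,s)=u_i(\theta,\varphi(s_i),s_{-i})-u_i(\theta,s)
$$

for a revision, and by

$$
D(\theta,s)=\mathbf 1_R(\theta,s)\sum_fq(f)\bigl[u_i(\theta,f,s_{-i})-u_i(\theta,s)\bigr]
$$

for a restart. In both cases $|D|\le\mathbf 1_R$, and

$$
\int D\,dP=U_i(V_dx,x_{-i})-U_i(x).
$$

Under $Q$, the copy $s'$ is independent of $(\theta,s)$. So the left side of the $d$th inequality, computed under $Q$, equals $\int D\,d\hat P\,/\,\hat P(R)$.

A switch at $Z_d$ changes nothing outside $R$, so it loses at most $P(R)$. Therefore

$$
(1-\kappa)\int D\,dP-\kappa P(R)\le g_d(x)\le\kappa c .
$$

By (4) and $\kappa\le\frac12$, this gives $\int D\,dP\le4\kappa P(R)$.

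Finally, $\hat P=aP+(1-a)P'$ for some probability $P'$, where $a=(1-\gamma)^n\ge1-\kappa c\ge\frac12$. Hence $\hat P(R)\ge aP(R)\ge c/2$, and

$$
\int D\,d\hat P\le4\kappa\,aP(R)+\kappa c\le6\kappa\,\hat P(R)=\varepsilon\,\hat P(R).\qquad∎
$$

### B.3. The Remaining Proofs

**Proof of Theorem 1.** Direct the data of Proposition 3.1 by enlarging the two finite lists and decreasing $\varepsilon$. For each index $\alpha$, choose a profile $Q^\alpha$ as in that proposition. Set $Q^\alpha(H\mid G)=0$ when $Q^\alpha(G)=0$. By Tychonoff's theorem, a subnet of these arrays converges to an assessment $\mu$.

Each nonempty $G$ eventually has positive probability, because any chosen point of $G$ is eventually listed. Also $\zeta^\alpha\to0$. So $\mu$ is consistent. Every instance of (S1) and (S2) is eventually listed and has a bounded integrand, so it holds in the limit.

For a finite family $\mathcal G$ of nonempty events and $\varepsilon>0$, take the closure of the set of arrays of perturbed profiles with $\zeta\le\varepsilon$ that are positive on $\mathcal G$. The consistent assessments are the intersection of these closures. They therefore form a compact set, which does not depend on the utilities. On this set, the left sides of (S1) and (S2) are jointly continuous in the assessment and the utility functions. The equilibrium correspondence thus has a closed graph and a compact range, so it is compact valued and upper hemicontinuous. ∎

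**Proof of Proposition 3.2.** Let $\mu$ be a sequential equilibrium. The set $S$ is finite, so the approximating $p_i^\alpha$ eventually have full support. By Kuhn's theorem they are equivalent to completely mixed behavior strategies, and these converge to the strategies induced by $\mu$. The ratios $\pi'^{\alpha}(\theta)/\pi(\theta)$ tend to one, so perturbing nature has no effect on limit beliefs. This is Kreps–Wilson consistency. Condition (S2) for constant rules is their sequential rationality.

Conversely, take a Kreps–Wilson equilibrium and its approximating sequence. Convert the sequence into equivalent mixed strategies with full support, put $\zeta=0$, and pass to a subsequence along which all conditional probabilities converge.

By perfect recall, $R(h)$ is the product of $S_i(h)$ and a set of pairs $(\theta,s_{-i})$. Given $R(h)$, a restart at $h$ therefore produces a lottery over $S_i(h)$ that is independent of $(\theta,s_{-i})$. No plan in $S_i(h)$ is profitable in the limit, so (S2) holds.

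For (S1), partition $R(Z)$ according to the first member $h$ of $Z$ that is reached. Each nonempty cell is a set $R(h)$. On that cell, by (F5), a revision again produces a lottery over $S_i(h)$ that is independent of $(\theta,s_{-i})$. There are finitely many cells, so (S1) follows. ∎

**Proof of Corollary 1.1.** A finite list of the required inequalities mentions only finitely many players. Fix arbitrary pure actions for all the others, and apply Proposition 3.1 to the resulting one-date game. Each listed pair $(E,\varphi)$ with $E\neq\emptyset$ is a restart at $\varnothing$. Multiplying its inequality by the probability of $\{a_j'\in E\}$ shows that the required inequality holds within $\varepsilon$ for a probability of the form $p\otimes p$. The total probabilities on $A\times A$ form a compact set. Any accumulation point, as the list grows and $\varepsilon$ decreases to zero, satisfies all the inequalities. ∎
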